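# From Markov forms to the carré du champ with one test matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rieffel's *Non-commutative resistance networks* proves that a real, completely positive, completely Markov form on a finite-dimensional C\*-algebra, with 1 in its null space, comes from a carré du champ. It deduces that real energy forms pass to quotient algebras. We prove the first theorem by applying the Markov inequality to one explicit matrix, a difference of two orthogonal Gram matrices. The proof uses no resolvent, semigroup, completely positive map or limit. We also give short self-contained proofs of the converse and of the quotient theorem. The method extends to infinite-dimensional unital algebras, with no reference trace and no closability assumption.

## 1. Statements and previous work

### Definitions

Until Section 4, $A$ is a finite-dimensional C\*-algebra with a faithful trace $\tau$. Sesquilinear maps are linear in the second variable. A *form* is a Hermitian sesquilinear map $\mathcal E:A\times A\to\mathbb C$. Write $\mathcal E[a]=\mathcal E(a,a)$, and extend $\mathcal E$ to $M_n(A)$ by
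$$\mathcal E_n(X,Y)=\sum_{j,k}\mathcal E(x_{jk},y_{jk}).$$
Following [R], we call $\mathcal E$

* *real* if $\mathcal E(a^*,b^*)=\mathcal E(b,a)$;
* *conservative* if $\mathcal E(1,a)=0$ for all $a$;
* *completely positive* if every $\mathcal E_n$ is positive semidefinite;
* *completely Markov* if $\mathcal E_n[F(H)]\le \operatorname{Lip}(F)^2\,\mathcal E_n[H]$ for every $n$, every self-adjoint $H\in M_n(A)$, and every real function $F$ on the spectrum of $H$.

Taking $F(t)=|t|$ shows that a completely positive, completely Markov form satisfies
$$\mathcal E_n[\,|H|\,]\le \mathcal E_n[H]\qquad\text{for all $n$ and all self-adjoint }H\in M_n(A).\tag{M}$$

A *carré du champ* is a sesquilinear map $\Gamma:A\times A\to A$ such that $\Gamma(1,a)=0$ and
$$\Gamma(ab,c)-\Gamma(b,a^*c)=b^*\Gamma(a,c)-\Gamma(b,a^*)c,\tag{1}$$
and which is completely positive:
$$\sum_{j,k=1}^n b_j^*\,\Gamma(a_j,a_k)\,b_k\ge0\qquad\text{for all $n$ and all }a_j,b_j\in A.\tag{2}$$
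The symmetry $\Gamma(a,b)^*=\Gamma(b,a)$ follows from (2) by polarization.

A *Riemannian metric* on $A$ consists of a unital bimodule $\Omega$, a derivation $\partial:A\to\Omega$ whose range generates $\Omega$, and a positive definite $A$-valued sesquilinear map on $\Omega$ satisfying
$$\langle\omega,\eta a\rangle_A=\langle\omega,\eta\rangle_A\,a,\qquad \langle a\omega,\eta\rangle_A=\langle\omega,a^*\eta\rangle_A.\tag{3}$$
Its *energy form* is $\tau(\langle\partial a,\partial b\rangle_A)$. It is *metrically connected* if $\ker\partial=\mathbb C1$.

### The theorems

The result that [R] calls a main theorem is its Theorem 10.1. Its principal application is the quotient theorem, Theorem 12.2. We prove both, under slightly weaker hypotheses.

**Theorem A** (contains [R, Theorem 10.1]). *Let $\mathcal E$ be a real conservative form satisfying* (M)*. Define $N:A\to A$ by $\mathcal E(a,b)=\tau(a^*N(b))$, and put*
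$$\Gamma(a,b)=\tfrac12\big(N(a^*)b-N(a^*b)+a^*N(b)\big).$$
*Then $\Gamma$ is a carré du champ and $\mathcal E(a,b)=\tau(\Gamma(a,b))$.*

The factor $\frac12$ is the normalization introduced in [R, Section 7].

**Theorem B** (contains [R, Theorem 12.2]). *Let $\mathcal E$ be the energy form of a Riemannian metric on $A$, and assume that $\mathcal E$ is real. Let $\pi:A\to B$ be a surjective \*-homomorphism, and fix any faithful trace on $B$. Then*
$$\mathcal E^B[b]=\inf\{\mathcal E[a]:\pi(a)=b\}\tag{4}$$
*defines a real form on $B$, which is the energy form of a Riemannian metric. If the metric on $A$ is metrically connected, so is the one on $B$.*

In [R], connectedness is assumed and $\mathcal E^B$ is written as a Schur complement of $N$. That Schur complement is introduced there as the solution of the minimization problem (4), so the two definitions agree.

### Previously known proofs

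The substance of Theorem A is inequality (2). It is traditionally obtained in two stages.

First, one shows that $e^{-tN}$ or $(I+tN)^{-1}$ is a completely positive map. This is the non-commutative Beurling–Deny theorem of Albeverio and Høegh-Krohn [AH] and Davies and Lindsay [DL]. Second, one differentiates at $t=0$, following Lindblad [L] and Evans [E]. The resulting differential calculus is due to Sauvageot [S] and, for general tracial Dirichlet forms, to Cipriani and Sauvageot [CS].

Rieffel's proof follows this route. It characterizes $(I+N)^{-1}a$ as a minimizer, proves that $a\mapsto a^+$ is an $L^2$-contraction, and deduces that the resolvent is positive and contractive. It then passes to matrices, applies the Kadison–Schwarz inequality, and differentiates.

The shortest earlier version I know uses the Beurling–Deny theorem for self-dual cones in the first stage; see Carlen and Maas [CM, Section 3]. In the second stage it takes the limit of $(I-e^{-tN})/t$, as in Vernooij and Wirth [VW1, Section 2]. The recent non-tracial extensions [W, VW1, VW2] also build on the correspondence between forms and semigroups.

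### What is new

We remove both stages. If $g$ denotes the sum in (2), we write down a self-adjoint matrix $H\in M_{n+1}(A)$ such that
$$8\,\tau(g)=\mathcal E_{n+1}[H]-\mathcal E_{n+1}[\,|H|\,].\tag{5}$$
The required positivity is therefore an instance of the hypothesis. To my knowledge this direct proof is new, as is its extension to non-closable forms on non-commutative algebras (Theorem C).

The elementary ideas in the proof are classical. The sign condition (6) below is the first Beurling–Deny criterion [BD]. Testing a generator on orthogonal positive elements appears in the generation theorems of [GKS] and [EH]. Adjoining $a_0=1$ is the usual device for conditionally negative kernels, used for example in [R, Proposition 3.10]. We use no result from these papers, only basic facts about positive elements and Hilbert spaces.

## 2. Proof of Theorem A

**The algebraic identities.** Since $\mathcal E(a,1)=0$ for all $a$, we have $N(1)=0$. Hence $\Gamma(1,a)=\Gamma(a,1)=0$. Both sides of (1) expand to
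$$\tfrac12\big(N(b^*a^*)c+b^*a^*N(c)-N(b^*)a^*c-b^*N(a^*c)\big).$$
Since $\mathcal E$ is real and conservative,
$$2\tau(\Gamma(a,b))=\mathcal E(b^*,a^*)-\mathcal E(1,a^*b)+\mathcal E(a,b)=2\mathcal E(a,b).$$
It remains to prove (2).

**The sign condition.** Let $X,Y\in M_m(A)$ be positive with $XY=0$. Then $(X-Y)^2=(X+Y)^2$, so $|X-Y|=X+Y$. Reality gives $\mathcal E_m(X,Y)=\mathcal E_m(Y,X)$. Hence (M) yields
$$4\,\mathcal E_m(Y,X)=\mathcal E_m[X+Y]-\mathcal E_m[X-Y]\le0.\tag{6}$$

**The test matrix.** Let $g$ be the sum in (2). Adjoin
$$a_0=1,\qquad b_0=-\sum_{j=1}^n a_jb_j .$$
Extending the sum to $0\le j,k\le n$ does not change $g$, because $\Gamma$ vanishes when either argument is $1$. Now $\sum_{j=0}^n a_jb_j=0$, so the first and third terms in the definition of $\Gamma$ contribute nothing. Thus
$$g=-\tfrac12\sum_{j,k=0}^n b_j^*\,N(a_j^*a_k)\,b_k .$$
Let $u$ be the row $(a_0,\dots,a_n)$ and $v$ the column $(b_0,\dots,b_n)^T$, so that $uv=0$. The matrices
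$$X=u^*u=(a_j^*a_k)_{j,k},\qquad Y=vv^*=(b_jb_k^*)_{j,k}$$
are positive, and $XY=u^*(uv)v^*=0$. By the trace property and (6),
$$\tau(g)=-\tfrac12\sum_{j,k=0}^n\tau\big((b_jb_k^*)^*N(a_j^*a_k)\big)=-\tfrac12\,\mathcal E_{n+1}(Y,X)\ge0 .$$
This also proves (5), with $H=X-Y$.

Replacing each $b_j$ by $b_jc$ gives $\tau(c^*gc)\ge0$ for every $c\in A$. So $g$ acts as a positive operator in the faithful representation of $A$ on $L^2(A,\tau)$. Therefore $g\ge0$. $\qquad\blacksquare$

## 3. Riemannian metrics and quotients

To keep Theorem B independent of the lemmas of [R], we prove both directions of the correspondence between forms and Riemannian metrics. The first uses Sauvageot's construction [S].

**Corollary 1.** *A real conservative form satisfying* (M) *is the energy form of a Riemannian metric.*

*Proof.* Give $A\otimes A$ the bimodule structure $x(a\otimes b)y=xa\otimes by$, and let $\Omega_0$ be the kernel of the multiplication map $A\otimes A\to A$. Put
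$$\partial a=a\otimes1-1\otimes a,\qquad \langle a\otimes b,c\otimes d\rangle_A=-\tfrac12\,b^*N(a^*c)\,d .$$
Then $\partial$ is a derivation into $\Omega_0$, the rules (3) hold, and $\langle\partial a,\partial c\rangle_A=\Gamma(a,c)$.

Every $\omega=\sum a_j\otimes b_j\in\Omega_0$ equals $\sum(\partial a_j)b_j$. So the range of $\partial$ generates $\Omega_0$, and $\langle\omega,\omega\rangle_A\ge0$ by (2).

If $\langle\omega,\omega\rangle_A=0$, the Cauchy–Schwarz inequality gives $\tau(\langle\omega,\eta a\rangle_A)=0$ for all $\eta\in\Omega_0$ and $a\in A$. Hence $\langle\omega,\eta\rangle_A=0$ for all $\eta\in\Omega_0$. By (3), such $\omega$ form a sub-bimodule. The quotient by it is a Riemannian metric, with energy form $\tau\circ\Gamma=\mathcal E$. $\blacksquare$

In [R, Sections 4 and 5] the converse is proved by a chain rule and polynomial approximation. Instead we observe that the spectral projections of a self-adjoint matrix are the nodes of an ordinary resistance network.

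**Proposition 2.** *The energy form of any Riemannian metric is completely positive and completely Markov.*

*Proof.* Give $M_n(\Omega)$ the scalar inner product $\langle\omega,\eta\rangle=\sum_{j,k}\tau(\langle\omega_{jk},\eta_{jk}\rangle_A)$. By (3) and the trace property,
$$\langle Z\omega,\eta\rangle=\langle\omega,Z^*\eta\rangle,\qquad\langle\omega Z,\eta\rangle=\langle\omega,\eta Z^*\rangle\qquad(Z\in M_n(A)).$$
Applied entrywise, $\partial$ is a derivation on $M_n(A)$, and $\mathcal E_n(X,Y)=\langle\partial X,\partial Y\rangle$. In particular $\mathcal E_n$ is positive semidefinite.

Let $P,Q\in M_n(A)$ be projections with $PQ=0$. Applying $\partial$ to $Q=Q^2$, $QP=0$ and $PQ=0$ gives
$$\partial Q=Q\,\partial Q+(\partial Q)Q,\qquad Q\,\partial P=-(\partial Q)P,\qquad(\partial P)Q=-P\,\partial Q .$$
Therefore
$$\mathcal E_n(P,Q)=\langle Q\,\partial P,\partial Q\rangle+\langle(\partial P)Q,\partial Q\rangle=-\|(\partial Q)P\|^2-\|P\,\partial Q\|^2\le0 .$$

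Now let $H=\sum\lambda_iP_i$ be a spectral decomposition, with $\sum P_i=1$. For $i\ne j$, the numbers $c_{ij}=-\mathcal E_n(P_i,P_j)$ are nonnegative and symmetric. Since $\partial1=0$, we have $\mathcal E_n[P_i]=\sum_{j\ne i}c_{ij}$. Hence for every real function $F$ on the spectrum,
$$\mathcal E_n[F(H)]=\sum_{i<j}c_{ij}\big(F(\lambda_i)-F(\lambda_j)\big)^2 .$$
Comparing term by term with the case $F(t)=t$ gives the Markov inequality. $\blacksquare$

**Proof of Theorem B.** Let $K$ be the Hilbert space obtained from the semi-inner product $\mathcal E$, and write $\dot a$ for the image of $a$ in $K$. Let $\Pi$ be the orthogonal projection onto the orthogonal complement of the image of $\ker\pi$. Then
$$\mathcal E^B(\pi a,\pi a')=\langle\Pi\dot a,\Pi\dot a'\rangle$$
is a well-defined conservative form whose diagonal is (4). The involution preserves $\mathcal E[\cdot]$ and carries the lifts of $b$ onto the lifts of $b^*$. So $\mathcal E^B[b^*]=\mathcal E^B[b]$, and $\mathcal E^B$ is real by polarization.

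We verify (M) by lifting, as Rieffel does. Matrix entries can be lifted independently, so $\mathcal E^B_n[H]$ is the infimum of $\mathcal E_n[G]$ over all lifts $G$ of $H$. Let $H$ be self-adjoint and let $G$ be a lift. Then $G'=\frac12(G+G^*)$ is a self-adjoint lift of $H$, and $|G'|$ is a lift of $|H|$. Thus
$$\mathcal E^B_n[\,|H|\,]\le\mathcal E_n[\,|G'|\,]\le\mathcal E_n[G']\le\mathcal E_n[G].$$
The middle inequality is (M) for $\mathcal E$, which holds by Proposition 2. The last follows from the triangle inequality and $\mathcal E_n[G^*]=\mathcal E_n[G]$. Taking the infimum over $G$ proves (M) for $\mathcal E^B$.

Corollary 1 now gives the Riemannian metric on $B$. Finally, the infimum (4) is attained because $K$ is finite-dimensional. So if $\mathcal E^B[b]=0$, then $b=\pi(a)$ for some $a$ with $\partial a=0$. If the metric on $A$ is connected, then $a$, and hence $b$, is a scalar. $\blacksquare$

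## 4. Beyond finite dimensions

Rieffel remarks that substantial technical assumptions are needed in infinite dimensions. For unital domains, our argument produces the derivation and the quotient theorem from (M) alone, as long as (M) makes sense. The inner product is now scalar-valued.

**Theorem C.** *Let $D$ be a unital \*-subalgebra of an arbitrary unital C\*-algebra $A$, such that $|H|\in M_n(D)$ for every $n$ and every self-adjoint $H\in M_n(D)$. Let $\mathcal E$ be a real conservative form on $D$ satisfying* (M)*.*

1. *There are a Hilbert space with commuting contractive left and right \*-actions of $D$, and a derivation $\partial$ into it, such that $\mathcal E(a,b)=\langle\partial a,\partial b\rangle$. In particular, $L(a)=\mathcal E[a]^{1/2}$ is a seminorm satisfying*
$$L(ab)\le L(a)\|b\|+\|a\|L(b).$$
2. *For any surjective \*-homomorphism $\pi:A\to B$ of C\*-algebras, the algebra $\pi(D)$ and the form* (4)*, with lifts taken in $D$, satisfy the same hypotheses. Hence the quotient seminorm also satisfies the Leibniz inequality.*

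*Proof.* On the algebraic tensor product $D\otimes D$, put
$$\langle a\otimes b,c\otimes d\rangle=-\tfrac12\,\mathcal E(bd^*,a^*c).$$
Directly from this formula, $\langle x\omega,\eta\rangle=\langle\omega,x^*\eta\rangle$ and $\langle\omega x,\eta\rangle=\langle\omega,\eta x^*\rangle$. Define $\Omega_0$ and $\partial$ as in Corollary 1. Then
$$\langle\partial a,\partial b\rangle=\tfrac12\big(\mathcal E(a,b)+\mathcal E(b^*,a^*)\big)=\mathcal E(a,b).$$

Let $\omega=\sum_{j=1}^n a_j\otimes b_j\in\Omega_0$. The row $u=(a_j)$ and the column $v=(b_j)$ satisfy $uv=0$. If $s,t\in D$ are positive in $A$, then $u^*su$ and $vtv^*$ are positive matrices over $D$ with product zero. The proof of (6) applies unchanged and gives
$$\langle\omega,s\omega t\rangle=-\tfrac12\,\mathcal E_n(vtv^*,u^*su)\ge0 .$$
Take $(s,t)$ to be $(1,1)$, $(\|x\|^2-x^*x,\,1)$ and $(1,\,\|x\|^2-xx^*)$ in turn. We obtain
$$\langle\omega,\omega\rangle\ge0,\qquad\|x\omega\|\le\|x\|\,\|\omega\|,\qquad\|\omega x\|\le\|\omega\|\,\|x\|.$$
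Dividing $\Omega_0$ by its null vectors and completing proves part 1.

In particular $\mathcal E$ is positive semidefinite. The first two paragraphs of the proof of Theorem B now prove part 2, with (M) for $\mathcal E$ supplied by hypothesis. They do not use finite dimensionality, and the lift $|G'|$ shows that $|H|\in M_n(\pi(D))$. $\blacksquare$

Theorem C does not replace [CS], which also treats non-unital domains and non-conservative forms. On the other hand, [CS] assumes that the form is closed on an $L^2$-space, whereas Theorem C needs neither a trace nor an associated semigroup.
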